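\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\al{\alpha}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Completeness of translates by Baire category]
{Completeness of discrete translates in $L^p(\mathbb{R})$ \\
by Baire category and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lev and Tselishchev proved that for every sequence $\lambda_n = n + \alpha_n$ with $0 \ne \alpha_n \to 0$ there is a nonnegative function $g$ whose translates $g(x-\lambda_n)$, $n \ge 1$, span $L^p(\mathbb{R})$ for all $1<p<\infty$. They obtained the same conclusion for certain sequences whose ratios $\lambda_{n+1}/\lambda_n$ approach $1$ as slowly as one wishes, and for certain sequences with just two gap lengths. We give short, self-contained proofs of all three theorems. The first two are derived from one more general statement, in which $g$ is the convolution of a Gaussian with a generic nonnegative function.
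\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
By Wiener's theorems \cite{Wie32}, the zero set of the Fourier transform $\ft{g}$ decides whether the translates of a function $g$ span $L^1(\R)$ or $L^2(\R)$. This set has to be empty in the first case, and of measure zero in the second. For $1<p<2$ a sufficiently small zero set still guarantees completeness \cite{Beu51}, but no criterion in terms of the zero set exists \cite{LO11}.

\subsection{}
A discrete set $\Lam \subset \R$ is said to be \emph{$p$-generating} if the system $\{g(x-\lam)\}$, $\lam \in \Lam$, is complete in $L^p(\R)$ for a suitable ``generator'' $g \in L^p(\R)$. For $p=1$ these are the sets of infinite Beurling--Malliavin density \cite{BOU06}. For $p>2$ the integers are $p$-generating \cite{AO96}, and so is any unbounded set \cite{FOSZ14}. In the range $1<p\le 2$ there are two classical obstructions: neither a subset of an arithmetic progression nor a Hadamard lacunary sequence is $p$-generating, see \cite[Lecture 11]{OU16}.

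Olevskii showed that for $p=2$ both obstructions are fragile. Any ``almost integer'' set $\{n+\al_n : n \in \Z\}$, $0 \ne \al_n \to 0$, is $2$-generating \cite{Ole97}, and so are some sequences of almost exponential growth \cite{Ole98}, \cite{NO09}. For $1<p<2$, Olevskii and Ulanovskii \cite{OU18a}, \cite{OU18b} treated exponentially small perturbations $\al_n$. Lev \cite{Lev25} then obtained generating sets by a specially chosen perturbation of the positive integers, using a theorem of Landau \cite{Lan64}. Arbitrary perturbations, and also sparse sequences, were finally handled by Lev and Tselishchev \cite{LT25}.

The purpose of this note is to give a simpler proof of the results of \cite{LT25}.


\section{Results}

\subsection{}
We prove the following statements, which are Theorems 2.1, 2.2 and 2.3 of \cite{LT25}. Here and below, ``$p>1$'' stands for $1<p<\infty$. The first theorem concerns sparse sequences.

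\begin{thm}
\label{thm:sparse}
Let $0<\eps_n \to 0$ and $\lam_0>0$. There are positive numbers $\lam_1,\lam_2,\dots$ with
\begin{equation}
\label{eq:sparse}
\lam_{n+1}/\lam_n > 1+\eps_n, \quad n \ge 0,
\end{equation}
and a nonnegative $g \in \bigcap_{p>1} L^p(\R)$, such that the translates $g(x-\lam_n)$, $n \ge 1$, span $L^p(\R)$ for all $p>1$.
\end{thm}

The second one settled a question from \cite{Ole97}.

\begin{thm}
\label{thm:almost}
Suppose that $\lam_n = n+\al_n$, $n \ge 1$, where the $\al_n$ are real and $0 \ne \al_n \to 0$. Then for some nonnegative $g \in \bigcap_{p>1} L^p(\R)$ the translates $g(x-\lam_n)$, $n \ge 1$, span $L^p(\R)$ for all $p>1$.
\end{thm}

The third provides sequences of finite local complexity, that is, with finitely many gap lengths.

\begin{thm}
\label{thm:flc}
Suppose that $a,b>0$ and that $a/b$ is irrational. There are real numbers $\lam_1,\lam_2,\dots$ with $\lam_{n+1}-\lam_n \in \{a,b\}$, and a nonnegative Schwartz function $g$, such that the translates $g(x-\lam_n)$, $n \ge 1$, span $L^p(\R)$ for all $p>1$.
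\end{thm}

The only earlier proofs that we know are the three separate constructions in \cite{LT25}. The first combines Landau's theorem, a completeness result in a subspace of the Schwartz space, and products of dilated trigonometric polynomials. The second, which is the longest, approximates iterated differences by means of two nested inductions. The third uses the same Schwartz space result together with a Vandermonde system. We will need none of these ingredients.

\subsection{}
Our proof of the first two theorems uses just one property of the set of positive integers, and this property is shared by some very sparse sets.

\begin{definition*}
A nonempty set $S$ of positive integers will be called \emph{rich} if each $m \in S$ is the first term of arbitrarily long increasing arithmetic progressions contained in $S$.
\end{definition*}

\begin{thm}
\label{thm:rich}
Let $S$ be a rich set, and let $\al_n$, $n \in S$, be real numbers with $0 \ne \al_n \to 0$. Then there is a nonnegative $g \in \bigcap_{p>1} L^p(\R)$, which extends to an entire function, such that the translates $g(x-n-\al_n)$, $n \in S$, span $L^p(\R)$ for all $p>1$.
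\end{thm}

Theorem~\ref{thm:almost} is the case $S=\{1,2,3,\dots\}$. Theorem~\ref{thm:sparse} follows by taking a sparse rich set. In fact, we will see that the sequence in Theorem~\ref{thm:sparse} can be extracted from \emph{any} prescribed almost integer sequence.

\subsection{}
Let us describe the argument and its sources. A functional that annihilates the given translates produces an entire function $\Phi$, with bounded derivatives on $\R$, which vanishes at the points $n+\al_n$. Hence $\Phi(n)=O(|\al_n|)$. For a suitable $g$, this estimate alone forces $\Phi(n)=0$ for all $n \in S$. Then $\Phi$ has two zeros near each $n \in S$, so $\Phi'(n)=O(|\al_n|)$, and the reasoning can be repeated for every derivative.

This induction on the derivatives is due to Olevskii and Ulanovskii, see \cite[Lecture 11]{OU16} and \cite{OU18b}. They pass from $\Phi(n)=O(|\al_n|)$ to $\Phi(n)=0$ using the analyticity of $\sum \Phi(n)e^{2\pi i nt}$, which is why they need the $\al_n$ to be exponentially small. Our main observation is that \emph{for a generic choice of the generator this step is valid whatever the rate at which $\al_n \to 0$}. The phenomenon resembles the existence of Zygmund's sets of uniqueness $U(\eps)$, see \cite[Chapter IX]{Zyg59}.

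Baire's theorem is a standard source of cyclic vectors; for cyclicity in connection with translates see \cite{AAG08}. To verify the density required by Baire's theorem we dilate a fixed trigonometric polynomial, as is done in \cite{NO09} and \cite{LT25}. The elementary Lemmas \ref{lem:gap} and \ref{lem:cutoff} below are variants of Lemmas 5.3 and 5.2 of \cite{LT25} respectively, and we prove them in full. In the proof of Theorem~\ref{thm:flc} we use pieces of a dense family of cosets of $\Z$, an idea which appears in \cite{OU17}.

\subsection{}
Section~\ref{sec:prelim} contains three elementary lemmas. Theorem~\ref{thm:rich}, and with it Theorem~\ref{thm:almost}, is proved in Section~\ref{sec:rich}. We deduce Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}. Section~\ref{sec:flc}, which depends only on Section~\ref{sec:prelim}, is devoted to Theorem~\ref{thm:flc}.


\section{Preliminaries}
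\label{sec:prelim}

\subsection{}
We write $\|\cdot\|_p$ for the $L^p$ norm, and set
\[
(T_s f)(x)=f(x-s), \qquad
\ft{f}(t)=\int_\R f(x)e^{-2\pi i xt}\,dx, \qquad
G(x)=e^{-\pi x^2},
\]
so that $\ft{G}=G$. The following fact is well known, compare \cite{Beu51}.

\begin{lem}
\label{lem:all}
Let $p>1$ and $f \in (L^1\cap L^p)(\R)$. If $\ft{f}$ is smooth and all its zeros are isolated, then the translates $T_s f$, $s \in \R$, span $L^p(\R)$.
\end{lem}

\begin{proof}
By duality, we have to show that if $\varphi \in L^q(\R)$, $q=p/(p-1)$, and $f*\varphi=0$, then $\varphi=0$. A smooth function $\chi$ with compact support disjoint from the zeros of $\ft{f}$ has the form $\ft{\psi}\cdot\ft{f}$, where $\psi$ is a Schwartz function. Then $\chi\cdot\ft{\varphi}$ is the Fourier transform of $\psi*f*\varphi=0$. Hence the distribution $\ft{\varphi}$ is supported on the zeros of $\ft{f}$.

Let $t_0$ be such a zero. Take a Schwartz function $\psi$ such that $\ft{\psi}=1$ near $t_0$ and $\supp \ft{\psi}$ contains no other zero. The Fourier transform of $\psi*\varphi$ is supported in $\{t_0\}$, so $\psi*\varphi$ is a polynomial multiplied by $e^{2\pi i t_0x}$. Since it lies in $L^q(\R)$ and $q<\infty$, it vanishes. Thus $\ft{\varphi}=0$ near $t_0$ as well, and $\varphi=0$.
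\end{proof}

\subsection{}
For a function $u$ on $\T=\R/\Z$ with Fourier coefficients $\ft{u}(n)$, let $\|u\|_A=\sum_{n}|\ft{u}(n)|$. If $u$ is Lipschitz, then the Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}
\label{eq:lip}
\|u\|_A \le \|u\|_\infty+\|u'\|_\infty.
\end{equation}

\begin{lem}
\label{lem:gap}
Let $u$ be a Lipschitz function on $\T$ which vanishes near the point $\frac12$. For any $\eps>0$ there is a polynomial
\begin{equation}
\label{eq:P}
P(t)=\sum_{j=1}^{L} a_j e^{2\pi i jt}
\end{equation}
such that $\|(1-P)u\|_A<\eps$.
\end{lem}

\begin{proof}
The compact set $K=\{e^{2\pi i t} : t \in \supp u\}$ omits the point $-1$, so we can choose $0<\rho<\sigma<1$ such that $\operatorname{Re} z \ge -\rho$ on $K$. Then
\[
|1+\sigma z|^2-|1+\rho z|^2=(\sigma-\rho)(\sigma+\rho+2\operatorname{Re} z)>0, \quad z \in K.
\]
Thus $(1+\rho z)/(1+\sigma z)$ has modulus less than $1$ on $K$. This function is analytic for $|z|<1/\sigma$, so one of its Taylor polynomials $R$ satisfies $R(0)=1$ and $|R|\le\theta$ on $K$, for some $0<\theta<1$. Put $F(t)=R(e^{2\pi i t})$. By \eqref{eq:lip} we have $\|F^k u\|_A=O(k\theta^{k})$, and we may take $P=1-F^k$ with $k$ large.
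\end{proof}

The lemma will be transferred to the real line as follows. Suppose that $\|u\|_A<\infty$, that $P$ has the form \eqref{eq:P}, that $\nu>0$ and that $f \in L^p(\R)$, $1 \le p \le \infty$. Define
\begin{equation}
\label{eq:h}
h=\sum_{n\in\Z}\ft{u}(n)\,T_{n\nu}f.
\end{equation}
Then $h-\sum_j a_jT_{j\nu}h=\sum_n \ft{v}(n)T_{n\nu}f$, where $v=(1-P)u$. Therefore
\begin{equation}
\label{eq:transfer}
\Big\|h-\sum_{j=1}^{L} a_jT_{j\nu}h\Big\|_p \le \|(1-P)u\|_A\,\|f\|_p.
\end{equation}

\subsection{}
The next lemma will allow us to keep the function \eqref{eq:h} nonnegative and close to $f$.

\begin{lem}
\label{lem:cutoff}
For each $0<\eta<\frac13$ there is a nonnegative Lipschitz function $u$ on $\T$, vanishing near $\frac12$, such that $\ft{u}(0)=1$, $\ft{u}(n)\ge0$ for all $n$, and
\begin{equation}
\label{eq:small}
\Big(\sum_{n\ne0}\ft{u}(n)^p\Big)^{1/p}\le 4\eta^{1-1/p}, \quad p>1.
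\end{equation}
\end{lem}

\begin{proof}
Let $\Delta$ be the $1$-periodic function equal to $\max(0,1-|t|/\eta)$ for $|t|\le\frac12$. Its Fourier coefficients lie in $[0,\eta]$ and add up to $\Delta(0)=1$, whence $\sum_n\ft{\Delta}(n)^p\le\eta^{p-1}$. Put $\tau=(1-\eta)/2$ and
\[
u(t)=1+2\Delta(t)-\Delta(t-\tau)-\Delta(t+\tau).
\]
The last two triangles are centered at $\frac12\pm\frac\eta2$ modulo $1$. Their sum is a trapezoid of height $1$ whose top lies over $[\frac12-\frac\eta2,\frac12+\frac\eta2]$. So $u \ge 0$, and $u$ vanishes on this interval. Finally, $\ft{u}(0)=1$, while $\ft{u}(n)=2(1-\cos 2\pi n\tau)\ft{\Delta}(n)$ for $n \ne 0$. This gives the remaining assertions.
\end{proof}


\section{Almost integer translates of a generic function}
\label{sec:rich}

\subsection{}
Let $S$ and $\{\al_n\}$ be as in Theorem~\ref{thm:rich}. The generator will be obtained by smoothing the function given by the following lemma.

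\begin{lem}
\label{lem:generic}
There is a nonnegative $h\in\bigcap_{p>1}L^p(\R)$ such that the following holds for every rational $r>1$, every $m\in S$ and every $\eps>0$:
\begin{enumerate}
\item there are coefficients $c_n$, indexed by finitely many $n\in S$, $n>m$, such that
\[
\Big\|T_mh-\sum_n c_nT_nh\Big\|_r<\eps, \qquad \sum_n|c_n\al_n|<\eps;
\]
\item some finite linear combination of the translates $T_sh$, $s\in\R$, lies at distance less than $\eps$ from $G$ in $L^r(\R)$.
\end{enumerate}
\end{lem}

We postpone its proof and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:rich} using Lemma~\ref{lem:generic}]
Let $g=G*h$. This function is nonnegative, extends to an entire function, and belongs to $L^p(\R)$ for all $p>1$. Fix $p>1$, and suppose that $\varphi\in L^q(\R)$, $q=p/(p-1)$, annihilates all the translates $T_{n+\al_n}g$, $n \in S$. That is, the function
\[
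\Phi(s)=\int_\R g(x-s)\varphi(x)\,dx
\]
vanishes at the points $n+\al_n$, $n \in S$. We must show that $\varphi=0$.

The function $\Phi$ is the convolution of $G$ with the bounded function $s \mapsto \int (T_sh)\varphi$, so it extends to an entire function. Choose a rational $r\in(1,p]$. By Young's inequality,
\[
\ell_j(f)=(-1)^j\int_\R (G^{(j)}*f)(x)\varphi(x)\,dx
\]
is a bounded linear functional on $L^r(\R)$ for each $j\ge0$. We have
\begin{equation}
\label{eq:der}
\Phi^{(j)}(s)=\ell_j(T_sh), \quad s \in \R,
\end{equation}
and in particular $M_j=\sup_{s \in \R}|\Phi^{(j)}(s)|$ is finite.

We claim that $\Phi^{(j)}$ vanishes on $S$ for every $j \ge 0$. Assume this for all derivatives of order less than $j$ (for $j=0$ nothing is assumed). Since $\Phi(n+\al_n)=0$, Taylor's formula at a point $n\in S$ yields
\[
|\Phi^{(j)}(n)|\,\frac{|\al_n|^j}{j!}\le M_{j+1}\frac{|\al_n|^{j+1}}{(j+1)!}.
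\]
As $\al_n\ne0$, it follows that $|\Phi^{(j)}(n)|\le M_{j+1}|\al_n|$ for all $n\in S$. Now let $m\in S$ and $\eps>0$, and take the coefficients $c_n$ from (i). By \eqref{eq:der},
\[
|\Phi^{(j)}(m)|
\le \Big|\ell_j\Big(T_mh-\sum_n c_nT_nh\Big)\Big|+\sum_n|c_n\Phi^{(j)}(n)|
\le (\|\ell_j\|+M_{j+1})\,\eps.
\]
Letting $\eps\to0$ we get $\Phi^{(j)}(m)=0$, and the claim follows by induction.

The entire function $\Phi$ thus has a zero of infinite order, so it vanishes identically. This means that $\ell_0$ annihilates all the translates of $h$, and hence, by (ii), all the translates of $G$. Equivalently, $\varphi$ annihilates all the translates of the Gaussian $G*G$. By Lemma~\ref{lem:all} we conclude that $\varphi=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:generic}}
The norms $\|\cdot\|_p$ with rational $p>1$ turn $\bigcap_{p>1}L^p(\R)$ into a Fr\'echet space. Its nonnegative elements form a closed subset $X$, which is therefore a complete metric space. The set $X_0$ of nonzero, compactly supported elements of $X$ is dense in $X$, since any $f \in X$ is the limit of $f\cdot\mathbf{1}_{[-k,k]}+k^{-1}\mathbf{1}_{[0,1]}$ as $k \to \infty$.

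Fix $r$, $m$ and $\eps$, and let $U$ and $V$ be the sets of those $h\in X$ which satisfy (i) and (ii) respectively. We may restrict $\eps$ to rational values, so there are only countably many sets to consider. By Baire's theorem it is enough to check that $U$ and $V$ are open and dense.

Both sets are open, because a choice of coefficients and translations that works for $h$ works also for all functions close to $h$ in $L^r(\R)$. The Fourier transform of a function in $X_0$ is entire and not identically zero, so Lemma~\ref{lem:all} shows that $X_0\subset V$. Hence $V$ is dense.

It remains to approximate a given $f\in X_0$ by elements of $U$. Take $0<\eta<\frac13$, and let $u$ be the function from Lemma~\ref{lem:cutoff}. By Lemma~\ref{lem:gap} there is a polynomial $P(t)=\sum_{j=1}^L a_je^{2\pi i jt}$ such that
\begin{equation}
\label{eq:choiceP}
\|(1-P)u\|_A\,\|f\|_r<\eps.
\end{equation}
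Since $S$ is rich, there are arbitrarily large integers $\nu$ for which $m+\nu,\dots,m+L\nu$ all lie in $S$. Indeed, for any $d$ we may take every $d$'th term of a progression in $S$ of length $dL+1$ that starts at $m$. The coefficients $a_j$ are already fixed and $\al_n\to0$, so we can choose such a $\nu$ which exceeds the diameter of $\supp f$ and satisfies
\begin{equation}
\label{eq:choicenu}
\sum_{j=1}^L|a_j\al_{m+j\nu}|<\eps.
\end{equation}

Define $h$ by \eqref{eq:h}. Then $h\in X$, since the coefficients $\ft{u}(n)$ are nonnegative and summable. It follows from \eqref{eq:transfer}, \eqref{eq:choiceP} and \eqref{eq:choicenu} that (i) holds with $c_{m+j\nu}=a_j$, so $h\in U$. Moreover, the functions $T_{n\nu}f$ have disjoint supports and $\ft{u}(0)=1$, so \eqref{eq:small} gives
\[
\|h-f\|_p=\Big(\sum_{n\ne0}\ft{u}(n)^p\Big)^{1/p}\|f\|_p\le4\eta^{1-1/p}\|f\|_p, \quad p>1.
\]
Thus $h\to f$ in $X$ as $\eta\to0$, and $U$ is dense. This proves the lemma, and with it Theorems \ref{thm:rich} and \ref{thm:almost}.
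\qed

\subsection{Remarks}

1. The system stays complete after finitely many translates are removed. Indeed, condition (i) involves only indices $n>m$, so the proof applies with the same $g$ to the set $\{n \in S : n>N\}$.

2. In \cite[Theorems 5.1 and 6.1]{LT25} the generator also has a nonnegative Fourier transform. To obtain this property, replace $X$ by its closed subset defined by the condition $\ft{h}\ge0$ a.e. In the proof that $X_0$ is dense, use the triangle functions $\max(0,1-|x|/k)$ and $\max(0,1-|x|)$, whose Fourier transforms are nonnegative, in place of the two indicators. The function \eqref{eq:h} stays in the new set $X$, because $\ft{h}(t)=u(-\nu t)\ft{f}(t)$ and $u\ge0$. Nothing else changes, and we get $\ft{g}=G\cdot\ft{h}\ge0$.


\section{Sparse sequences of translates}
\label{sec:sparse}

Fix any real sequence $\{\al_n\}_{n=1}^\infty$ with $0\ne\al_n\to0$, for instance $\al_n=1/n$. Theorem~\ref{thm:sparse} is obtained by applying Theorem~\ref{thm:rich} to the set $S$ of the next lemma. Its construction by blocks follows the pattern of \cite{NO09} and \cite{LT25}.

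\begin{lem}
\label{lem:sparse}
Let $0<\eps_n\to0$ and $\lam_0>0$. There is a rich set $S=\{s_1<s_2<\cdots\}$ such that the numbers $\lam_n=s_n+\al_{s_n}$, $n \ge 1$, are positive and satisfy \eqref{eq:sparse}.
\end{lem}

\begin{proof}
We enumerate all pairs $(m,L)$ of positive integers, and for each pair in turn we append finitely many terms to the sequence $\{s_n\}$.

One term can always be appended without violating \eqref{eq:sparse}, by taking it large enough. When we come to the pair $(m,L)$, we first do this until the number $N \ge 1$ of chosen terms is so large that $\eps_n<1/L$ for all $n>N$. Then we put
\[
s_{N+j}=m+j\nu, \quad 1\le j\le L,
\]
where $\nu$ is a positive integer. As $\nu\to\infty$ we have $\lam_{N+1}/\lam_N\to\infty$, and
\[
\frac{\lam_{N+j+1}}{\lam_{N+j}}\to1+\frac1j>1+\eps_{N+j}, \quad 1\le j<L.
\]
So for large $\nu$ we have $s_{N+1}>s_N$, and the new terms satisfy \eqref{eq:sparse}.

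The resulting set $S$ contains a progression $m+\nu,\dots,m+L\nu$ for every pair $(m,L)$, and so it is rich.
\end{proof}


\section{Sequences with two gap lengths}
\label{sec:flc}

\subsection{}
For Theorem~\ref{thm:flc} we fix the generator first and then select the sequence. Let $Y$ be the space $(L^1\cap L^\infty)(\R)$ with the norm $\max(\|f\|_1,\|f\|_\infty)$. This norm is translation invariant and dominates all the $L^p$ norms.

\begin{lem}
\label{lem:schwartz}
There is a nonnegative Schwartz function $g$ such that $\ft{g}$ vanishes only on $\Z+\frac12$, and $g$ lies in the closed span in $Y$ of the translates $T_ng$, $n=1,2,\dots$
\end{lem}

\begin{proof}
For $k\ge1$ put $d_k=\frac12-\frac1{k+2}$. Let $\beta_k$ be a smooth, even, nonnegative function on $\T$ which is positive exactly on the arc $|t|<d_k/2$, and let $u_k=\delta_k\,\beta_k*\beta_k$ with $\delta_k>0$. Then $u_k$ is smooth and nonnegative, it is positive exactly on the arc $|t|<d_k$, and its Fourier coefficients are nonnegative.

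We choose the numbers $\delta_k$, and polynomials $P_k$ of the form \eqref{eq:P}, by induction. At step $k$ we take $\delta_k$ so small that
\[
\|u_k\|_{C^k(\T)}\le2^{-k}, \qquad \|(1-P_j)u_k\|_A\le2^{-k} \quad (1 \le j<k),
\]
and then use Lemma~\ref{lem:gap} to find $P_k$ with $\|(1-P_k)(u_1+\dots+u_k)\|_A\le2^{-k}$. The sum $u=\sum_k u_k$ is smooth, vanishes only at the point $\frac12$, has nonnegative Fourier coefficients, and satisfies $\|(1-P_k)u\|_A\le2^{1-k}$ for every $k$.

Set $g=\sum_n\ft{u}(n)T_nG$. Then $g\ge0$, and $\ft{g}(t)=u(-t)G(t)$ is a Schwartz function with zero set $\Z+\frac12$. The last assertion of the lemma follows from \eqref{eq:transfer}, applied with $f=G$, $\nu=1$, $P=P_k$ and $p \in \{1,\infty\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flc}}
After a dilation we may suppose that $b=1$ and $a$ is irrational. Take $g$ from Lemma~\ref{lem:schwartz}. For $s \in \R$ let $W(s)$ be the closed span in $Y$ of the translates $T_{s+n}g$, $n=1,2,\dots$ By the lemma $T_sg\in W(s)$, which shows that $W(s-1)=W(s)$ for all $s$. Consequently,
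\begin{equation}
\label{eq:coset}
T_yg\in W(s) \quad \text{whenever } y\in s+\Z.
\end{equation}

Let $\{x_k\}$ be a sequence in which every rational number occurs infinitely often. Starting from $\lam_1=1$, we build the sequence $\{\lam_n\}$ in stages. At stage $k$ we first make one or more steps of length $a$, until we reach a point $s$ such that $|y_k-x_k|<1/k$ for some $y_k\in s+\Z$. This is possible because the positive multiples of $a$ are dense modulo $1$. We then make steps of length $1$, adding the points $s+1,\dots,s+N$. By \eqref{eq:coset} we can take $N$ so large that the distance in $Y$ from $T_{y_k}g$ to the span of $T_{s+1}g,\dots,T_{s+N}g$ is less than $1/k$.

All the gaps of the resulting sequence are equal to $a$ or $1$. Let $p>1$, and let $E$ be the closed span of the translates $T_{\lam_n}g$ in $L^p(\R)$. The distance from $T_{y_k}g$ to $E$ tends to zero, and every real number is a limit of a subsequence of $\{y_k\}$. Since translation is continuous in $L^p(\R)$, it follows that $E$ contains all the translates of $g$. The function $\ft{g}$ is smooth and has isolated zeros, so $E=L^p(\R)$ by Lemma~\ref{lem:all}.
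\qed


\end{document}
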